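\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tE}{\widetilde{E}}

\title{Perfect matchings and $\Delta$-matroid constraints\\ on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $\Z^d$-periodic graph with a perfect matching has a periodic one, and that existence can be decided in polynomial time. This was known for $d=1$ and for bipartite graphs. The problem stays decidable if the graph has finitely many defects. For defect-free graphs we trace decidability to the exchange axiom alone: a periodic system of $\Delta$-matroid constraints on the edges of a graph is solvable as soon as it is solvable on one box of linear side length. As a consequence we determine, for every $d\geq2$ and every finite set of Boolean relations that contains the constants, whether periodic systems with two occurrences per unknown are decidable.

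\medskip
{\bf AMS(MOS) subject classification:} 05C70, 05B35, 37B51, 68Q17
\end{abstract}

\section{Introduction}

We consider finite systems of conditions of the form
\begin{equation}\label{eq:system}
 \bigl(x_{e_1}(z+s_1),\dots,x_{e_k}(z+s_k)\bigr)\in R\qquad\text{for all } z\in\Z^d,
\end{equation}
with unknown functions $x_e\colon\Z^d\to\{0,1\}$, shifts $s_i\in\Z^d$ and nonempty relations $R\subseteq\{0,1\}^k$. We call the system a \emph{periodic network} if every unknown occurs exactly twice in it. The values $x_e(z)$ are then attached to the edges of an infinite periodic graph, and the conditions to its vertices. If every relation consists of the tuples with exactly one entry $1$, the solutions are the perfect matchings of this graph. Other instances are dimer configurations of crystal lattices, subgraphs with prescribed degrees, and tilings by Wang tiles whose colors are written in binary. Because of the last instance, solvability is undecidable for $d\geq2$ \cite{Ber66}.

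The difficulty is that an unsolvable system may be solvable on very large boxes. Hence an algorithm for finite instances does not by itself give a procedure for periodic ones. Periodic satisfiability is PSPACE-complete for $d=1$ \cite{Orl81} and undecidable for $d=2$ \cite{Fre98}, whereas Horn clauses, $2$-clauses and certain generalizations remain tractable \cite{Che05,MIT25}. For matchings, Orlin \cite{Orl83} solved the weighted problem in dimension one. The MIT--ULB CompGeom Group \cite{MIT25} proved that, in any dimension, a \emph{bipartite} periodic graph with a perfect matching has one with the period of the graph. They deduced that tiling a periodic region by dominoes takes polynomial time, while tiling it by trominoes is undecidable. These results leave open the case of non-bipartite graphs in dimension $d\geq 2$. They also do not cover regions that are periodic only outside a finite set.

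Among finite networks, the relations that behave like matchings are the $\Delta$-matroids \cite{Bou87}. Feder \cite{Fed01} showed that, in the presence of the constants and of one relation that is not a $\Delta$-matroid, two occurrences per variable are as hard as arbitrarily many. Polynomial-time algorithms have been given for several classes of $\Delta$-matroids, notably general factors \cite{Cor88} and even $\Delta$-matroids \cite{KazKR19}. We are not aware of a decidability result for periodic networks of arbitrary $\Delta$-matroids with $d\geq2$.

This article resolves these cases. The results are as follows.
\begin{enumerate}
\item A periodic network of $\Delta$-matroids is solvable if and only if it is solvable on a cube whose side exceeds the total length of the edge offsets (Theorem~\ref{thm:box}).
\item Every periodic graph with a perfect matching has a periodic perfect matching, and the minimum mean weight is attained by a periodic one (Theorem~\ref{thm:periodic}). Algorithm~\ref{alg:matching} decides existence in polynomial time, even if $d$ is part of the input and the offsets are binary (Theorem~\ref{thm:algorithm}).
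\item If a periodic graph with a perfect matching is changed inside a finite box, then every minimal obstruction to a perfect matching lies within an explicit distance of that box. So existence is again decidable (Theorem~\ref{thm:defects}).
\item For $d\geq2$ and a finite set of Boolean relations containing the constants, periodic networks are decidable for the four classes of Schaefer \cite{Sch78} and for $\Delta$-matroids, and undecidable in every other case (Theorem~\ref{thm:dichotomy}).
\end{enumerate}
Section~\ref{sec:examples} shows that the bounds on the cube and on the period are sharp. Items 2 and 3 are proved for matchings only, and we do not know whether they extend to all $\Delta$-matroids.

\paragraph*{Notation}
Graphs may have loops and parallel edges. Each edge has two \emph{ends}, which are distinct even for a loop. Loops count as cycles of length one and belong to no matching. A \emph{box} is a product of $d$ finite intervals of integers. For a tuple $a\in\{0,1\}^k$ and a set $I$ of coordinates, $a\oplus I$ is obtained by flipping the entries in $I$, and $\bar a$ by flipping all entries. We identify a set of edges with its indicator vector and write $x(F)=\sum_{e\in F}x_e$.

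\section{Preliminary Results}\label{sec:prelim}

We first rewrite \eqref{eq:system} in the language of graphs.

\begin{definition}
A \emph{base graph} is a finite graph $G=(V,E)$ in which every edge $e$ has a tail $e^-$, a head $e^+$ and an \emph{offset} $g_e\in\Z^d$. Its \emph{periodic graph} $\tG$ has vertex set $V\times\Z^d$ and edge set $\tE=E\times\Z^d$, where $(e,z)$ joins $(e^-,z)$ to $(e^+,z+g_e)$. The second component of a vertex or an edge is its \emph{position}. We set
\[
 n=|V|,\qquad L=\max\{1,\max_e\|g_e\|_\infty\},\qquad w_i=\sum_{e\in E}|g_{e,i}|,\qquad w=w_1+\dots+w_d.
\]
\end{definition}

A periodic network has one vertex for each condition and one edge for each unknown. If $x_e$ occurs with shift $s$ at $e^-$ and with shift $s'$ at $e^+$, then $g_e=s-s'$. Thus a periodic network is a base graph together with a nonempty relation $R_v$ on the ends at each vertex $v$. A solution assigns values to $\tE$ such that the tuple seen at $(v,z)$ lies in $R_v$.

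\begin{remark}\label{rem:doubling}
Unknowns that occur only once can be admitted. As in \cite{Fed01}, one takes two copies of the system and identifies the two copies of each such unknown. A solution of the doubled system restricts to a solution of the original one, and a solution of the original one can be used on both copies.
\end{remark}

\begin{definition}
A nonempty relation $R\subseteq\{0,1\}^k$ is a \emph{$\Delta$-matroid} if it satisfies the following \emph{exchange axiom}. For all $a,b\in R$ and every $i$ with $a_i\neq b_i$, there is a $j$ with $a_j\neq b_j$, possibly $j=i$, such that $a\oplus\{i,j\}\in R$.
\end{definition}

\begin{example}
The tuples with exactly one entry $1$ form a $\Delta$-matroid. More generally, let $S\subseteq\{0,\dots,k\}$ be nonempty, with consecutive elements differing by at most two. Then the tuples whose number of ones lies in $S$ form a $\Delta$-matroid. These are the \emph{general factor} relations of \cite{Cor88}.
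\end{example}

To measure how far a network is from being solvable, we let the two ends of an edge disagree, as in \cite{KazKR19}. A \emph{labeling} assigns a value to every end in $\tG$ such that the tuple at each vertex $(v,z)$ lies in $R_v$. An edge whose ends receive different values is a \emph{conflict}. For finite $F\subseteq\tE$, let $\nu(F)$ be the least number of conflicts in $F$ over all labelings. The function $\nu$ is monotone and invariant under shifts.

We call $F$ \emph{consistent} if $\nu(F)=0$, and we call a minimal inconsistent set a \emph{circuit}. The solutions are the labelings without conflicts. By compactness, a network is therefore solvable if and only if it has no circuit.

The next lemma is our only use of the exchange axiom. It also follows from known properties of $\Delta$-matroids \cite{Bou87,BouC95}.

\begin{lemma}\label{lem:exchange}
Suppose that all $R_v$ are $\Delta$-matroids. Let $F\subseteq\tE$ be finite, let $C\subseteq F$ be a circuit, and let $f\in C$. Then $\nu(F)\geq\nu(F\setminus\{f\})+1$.
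\end{lemma}

\begin{proof}
Let $y'$ be a labeling without conflicts in $C\setminus\{f\}$. Among the labelings with exactly $\nu(F)$ conflicts in $F$, choose $y$ closest to $y'$. Here the distance is the number of differing ends at the finitely many vertices incident with $F$. Since $C$ is inconsistent, $y$ has a conflict $f'\in C$.

Assume $f'\neq f$. Then $y$ and $y'$ differ at exactly one end $h$ of $f'$. By the exchange axiom at the vertex of $h$, there is an end $h'$ at which $y$ and $y'$ differ such that $y\oplus\{h,h'\}$ is a labeling. The end $h'$ cannot be the other end of $f'$. So this step removes the conflict $f'$ and creates at most one new conflict. It also decreases the distance to $y'$, contrary to the choice of $y$.

Hence $f$ is a conflict of $y$, and $y$ has $\nu(F)-1$ conflicts in $F\setminus\{f\}$.
\end{proof}

\section{The Box Test for Networks of $\Delta$-Matroids}\label{sec:box}

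A single circuit may be very large, and its disjoint shifts force only a small density of conflicts. Lemma~\ref{lem:exchange} allows us to count overlapping shifts as well. The count is the leading-term argument familiar from Hilbert functions; see \cite{ForK24} for a version for abstract matroids.

\begin{prop}\label{prop:gap}
Suppose that all $R_v$ are $\Delta$-matroids, and let $C$ be a circuit. For every finite $Z\subseteq\Z^d$, the union $C+Z$ of the shifts $C+z$, $z\in Z$, satisfies $\nu(C+Z)\geq|Z|$.
\end{prop}

\begin{proof}
Order $\Z^d$ lexicographically, and let $f\in C$ have the largest position. Write $Z=\{z_1<\dots<z_t\}$ and $F_j=C+\{z_1,\dots,z_j\}$, with $F_0=\emptyset$. The edge $f+z_j$ lies in the circuit $C+z_j\subseteq F_j$. Its position exceeds every position in $F_{j-1}$, so $F_{j-1}\subseteq F_j\setminus\{f+z_j\}$. Lemma~\ref{lem:exchange} gives $\nu(F_j)\geq\nu(F_{j-1})+1$.
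\end{proof}

Thus an unsolvable network has on average at least one conflict per lattice point. We compare this with the labeling obtained by repeating a solution on a box. Let $\tE[B]$ denote the set of edges with both endpoints in $V\times B$.

\begin{theorem}\label{thm:box}
Consider a periodic network of $\Delta$-matroids. Let $B$ be a box with $N_i$ points in direction $i$, and assume
\[
 \theta:=\frac{w_1}{N_1}+\dots+\frac{w_d}{N_d}<1.
\]
Then the network is solvable if and only if $\tE[B]$ is consistent. In particular, it suffices to test a cube of side $w+1$.
\end{theorem}

\begin{proof}
Necessity is clear. Let $\tE[B]$ be consistent, and tile $\Z^d$ by lattice translates of $B$. Take a labeling without conflicts in $\tE[B]$ and copy its values at the vertices of $V\times B$ to every tile. This gives a labeling $y$ in which $(e,z)$ can be a conflict only if $z$ and $z+g_e$ lie in different tiles. For fixed $e$, this happens for at most $|B|\sum_i|g_{e,i}|/N_i$ points $z$ of a tile. So each tile contains the positions of at most $\theta|B|$ conflicts.

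Suppose that there is a circuit $C$. Let $Z$ be a block of $k\times\dots\times k$ tiles. The positions of $C+Z$ lie in at most $(k+c)^d$ tiles, where $c$ does not depend on $k$. Proposition~\ref{prop:gap} yields
\[
 k^d|B|\leq\nu(C+Z)\leq\theta\,(k+c)^d|B|,
\]
which is false for large $k$. Hence there is no circuit.
\end{proof}

\begin{example}
Consider Wang tiles whose colors are strings of $k$ bits, and suppose that the tile set is a $\Delta$-matroid in $\{0,1\}^{4k}$. The base graph has one vertex, and $w_1=w_2=k$. So the tiles cover the plane if and only if they cover a square of side $2k+1$.
\end{example}

\begin{corollary}\label{cor:decidable}
Solvability of periodic networks of $\Delta$-matroids is decidable. For fixed $d$, unary offsets and explicitly listed relations, it belongs to NP. It belongs to P if, in addition, all relations are general factor relations, or all are even $\Delta$-matroids, meaning that within each relation the number of ones has constant parity.
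\end{corollary}

\begin{proof}
Consistency of $\tE[B]$ is a finite instance with $n(w+1)^d$ constraints, in which the edges leaving the box occur once. Apply Remark~\ref{rem:doubling}. Finite instances of the two special types are solvable in polynomial time by \cite{Cor88} and \cite{KazKR19}, respectively.
\end{proof}

\section{Perfect Matchings in Periodic Graphs}\label{sec:matching}

For matchings the test can be carried out on the base graph itself, and it produces a periodic solution.

\subsection{Quasi-Matchings}

The \emph{offset} of a cycle in $G$ is the sum of the offsets of its edges, where an edge traversed from head to tail contributes $-g_e$. A subgraph $K$ is \emph{balanced} if all its cycles have offset zero. Equivalently, there is a \emph{potential} $\pi\colon V(K)\to\Z^d$ with $g_e=\pi(e^+)-\pi(e^-)$ for all $e\in E(K)$. An \emph{odd piece} is a connected balanced subgraph, not necessarily induced, with an odd number of vertices.

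\begin{example}
Let $G$ be a triangle. If $G$ is balanced, then $\tG$ consists of disjoint triangles and has no perfect matching. Otherwise $\tG$ consists of two-way infinite paths and has a perfect matching, although $G$ has none.
\end{example}

\begin{definition}
A \emph{quasi-matching} of $G$ is a spanning subgraph whose components are single non-loop edges and unbalanced odd cycles. We identify it with the vector that is $1$ on the single edges, $\frac12$ on the cycles and $0$ elsewhere. The polytope $Q(G)$ consists of all $x\in\R_{\geq0}^E$ such that
\begin{align}
 \sum_{e^-=v}x_e+\sum_{e^+=v}x_e&=1&&\text{for all } v\in V,\label{eq:degree}\\
 x(E(K))&\leq\tfrac12(|V(K)|-1)&&\text{for all odd pieces } K.\label{eq:piece}
\end{align}
\end{definition}

Quasi-matchings are modeled on the quasidynamic fractional matchings that Orlin \cite{Orl83} used for $d=1$. After multiplication by two they are restricted $2$-matchings in the sense of \cite{CorP83,Pap09}. The finite statements in this subsection belong to that theory. We give direct proofs, using the contraction method of \cite{Sch83}.

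Let $K$ be an odd piece with potential $\pi$, extended by zero to $V$. Replacing each $g_e$ by $g_e+\pi(e^-)-\pi(e^+)$ preserves the offsets of all cycles and makes the offsets on $K$ zero. After this replacement we contract $E(K)$ to a vertex $\kappa$ and call the result $G/K$. All other edges are kept, some of them as loops. A subgraph of $G/K$ through $\kappa$ is balanced if and only if its union with $K$ is balanced in $G$, because a potential on the union is constant on $K$.

\begin{lemma}\label{lem:expand}
Let $y$ be a quasi-matching of $G/K$. Let $u,v\in V(K)$ be the vertices at which its two ends at $\kappa$ are attached, with $u=v$ if $\kappa$ lies on a single edge. Let $M_u$ and $M_v$ be perfect matchings of $K-u$ and $K-v$, equal if $u=v$. Then $y+\frac12(M_u+M_v)$ is the average of two quasi-matchings of $G$.
\end{lemma}

\begin{proof}
If $u=v$, the vector is itself a quasi-matching. Otherwise the symmetric difference of $M_u$ and $M_v$ has a component $P$ that is a path of even length from $u$ to $v$. Inserting $P$ into the cycle through $\kappa$ changes neither its parity nor its offset. Both $M_u\setminus P$ and $M_v\setminus P$ are perfect matchings of $K-V(P)$. So $y+\frac12P+(M_u\setminus P)$ and $y+\frac12P+(M_v\setminus P)$ are quasi-matchings with the required average.
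\end{proof}

\begin{prop}\label{prop:polytope}
Every point of $Q(G)$ is a convex combination of quasi-matchings.
\end{prop}

\begin{proof}
We use induction on $|V|$. It suffices to treat a vertex $x$ of $Q(G)$. For pieces with one vertex, \eqref{eq:piece} only says that $x$ vanishes on loops of offset zero.

Suppose first that \eqref{eq:piece} is strict for all larger pieces. Then $x$ is a vertex of the polytope given by $x\geq0$ and \eqref{eq:degree}. Such a vertex is supported on disjoint single edges of value $1$ and odd cycles of value $\frac12$ \cite[Chapter~30]{Sch03}. A balanced cycle among them would violate \eqref{eq:piece}, so $x$ is a quasi-matching.

Now let \eqref{eq:piece} be tight for a piece $K$ with at least three vertices. For $v\in V(K)$, let $p_v$ be the sum of $x$ over the ends at $v$ of edges outside $E(K)$. Then
\[
 \sum_{v\in V(K)}p_v=|V(K)|-2x(E(K))=1.
\]
So the restriction $x'$ of $x$ to $G/K$ satisfies \eqref{eq:degree}. An odd piece $K'$ of $G/K$ that avoids $\kappa$ is an odd piece of $G$. If $K'$ contains $\kappa$, then its union with $K$ is an odd piece of $G$ with $|V(K')|+|V(K)|-1$ vertices. Subtracting the equation for $K$ from the inequality for this union gives \eqref{eq:piece} for $K'$. Hence $x'\in Q(G/K)$, and by induction $x'$ is the mean of a random quasi-matching $y$.

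By Edmonds' theorem \cite{Edm65}, a nonnegative vector on a loopless graph is the mean of a random matching if its sum at each vertex is at most $1$ and its sum inside each odd vertex set $S$ is at most $(|S|-1)/2$. The restriction of $x$ to $K$ vanishes on loops and has these properties. Indeed, at least one component of $K[S]$ is an odd piece, and each other component carries at most half its number of vertices. So this restriction is the mean of a random matching $M$ of $K$. As $M$ has mean size $(|V(K)|-1)/2$, it misses exactly one vertex, and it misses $v$ with probability $p_v$.

Given $y$, let $u,v$ be as in Lemma~\ref{lem:expand}; almost surely $p_u,p_v>0$. Draw $M_u$ and $M_v$ from the law of $M$ conditioned on missing $u$ and $v$, respectively, with $M_u=M_v$ if $u=v$. For every $t\in V(K)$ we have $\frac12\Pr(u=t)+\frac12\Pr(v=t)=p_t$. Therefore $y+\frac12(M_u+M_v)$ has mean $x$, and Lemma~\ref{lem:expand} completes the induction.
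\end{proof}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{lemma}\label{lem:critical}
An unbalanced factor-critical base graph $K$ has a quasi-matching.
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$. For each vertex $v$, fix a perfect matching $M_v$ of $K-v$. If some $v$ carries an unbalanced loop, we add this loop to $M_v$.

Otherwise $K$ has an edge between distinct vertices $u$ and $v$. This edge and the even $u$--$v$ path $P$ in the symmetric difference of $M_u$ and $M_v$ form an odd cycle $C$. Moreover, $M=M_u\setminus P$ is a perfect matching of $K-V(C)$. If $C$ is unbalanced, we are done.

If $C$ is balanced, then $K/C$ is unbalanced. We check that it is factor-critical. The matching $M$ misses only $\kappa$. For $t\notin V(C)$, follow the path from $t$ to $u$ in the symmetric difference of $M_t$ and $M_u$ until it first meets $V(C)$. It starts with an edge of $M$. It arrives by an edge of $M_t$, since no edge of $M_u$ leaves $V(C)$. Switching $M$ along this segment gives a perfect matching of $K/C-t$.

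By induction $K/C$ has a quasi-matching. Since $C$ is factor-critical, Lemma~\ref{lem:expand} gives one of $K$.
\end{proof}

\subsection{Periodic Perfect Matchings}

For a perfect matching $M$ of $\tG$, put
\[
 x^k_e(M)=(2k+1)^{-d}\,\bigl|\{z\in\{-k,\dots,k\}^d \mid (e,z)\in M\}\bigr|.
\]
Given weights $c\in\R^E$, the \emph{mean weight} of $M$ is $\liminf_{k\to\infty}c^Tx^k(M)$. Let $G_q$ be the finite graph obtained from $\tG$ by reducing all positions modulo $q$. Each perfect matching of $G_q$ lifts to a perfect matching of $\tG$ that is invariant under $q\Z^d$.

\begin{theorem}\label{thm:periodic}
Let $q>nL$ be a power of two. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The periodic graph $\tG$ has a perfect matching.
\item[(ii)] The polytope $Q(G)$ is nonempty.
\item[(iii)] The base graph $G$ has a quasi-matching.
\item[(iv)] The finite graph $G_q$ has a perfect matching.
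\end{enumerate}
If they hold, then for every $c\in\R^E$ the minimum mean weight over all perfect matchings of $\tG$ is attained by the lift of a perfect matching of $G_q$.
\end{theorem}

\begin{proof}
Let $M$ be a perfect matching of $\tG$. Choose a limit point $x$ of the vectors $x^k(M)$ such that $c^Tx$ is the mean weight of $M$. Shifting the averaging cube by a fixed vector changes $x^k_e(M)$ by $O(1/k)$. Averaging the statement that $(v,z)$ is covered exactly once thus gives \eqref{eq:degree}.

Let $K$ be an odd piece with potential $\pi$. For each $z$, the edges $(e,z+\pi(e^-))$ with $e\in E(K)$ have their endpoints among the $|V(K)|$ vertices $(v,z+\pi(v))$. So at most $(|V(K)|-1)/2$ of them belong to $M$, and averaging gives \eqref{eq:piece}. Hence $x\in Q(G)$, and (i) implies (ii).

By Proposition~\ref{prop:polytope}, for any $x\in Q(G)$ there is a quasi-matching $y$ with $c^Ty\leq c^Tx$. So (ii) implies (iii).

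Given a quasi-matching $y$, select in $G_q$ all copies of its single edges. Consider a cycle of $y$ with odd length $\ell$ and offset $h$. Since $0<\|h\|_\infty\leq nL<q$, the order $r$ of $h$ in $(\Z/q\Z)^d$ is a power of two with $r\geq2$. The preimage of the cycle consists of disjoint cycles of even length $\ell r$, and we select every second edge on each of them. The result is a perfect matching of $G_q$. As $\ell$ is odd, it contains exactly half of the copies of each cycle edge. Its lift therefore has mean weight $c^Ty$.

This shows that (iii) implies (iv), and lifting shows that (iv) implies (i). We have also found, for every $M$, a lift whose mean weight is at most that of $M$. There are finitely many lifts, which proves the last assertion.
\end{proof}

For fixed $d$ and unary offsets, $G_q$ has polynomial size if $q$ is chosen minimal. The weighted problem with rational weights is then solved in polynomial time by applying Edmonds' algorithm \cite{Edm65} to $G_q$.

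\subsection{The Algorithm}

To decide existence we do not need to build $G_q$. Let $D$ be the set of vertices of $G$ that are missed by some maximum matching of $G$, and let $A$ be the set of their neighbors outside $D$. The Gallai--Edmonds theorem \cite{LovP86} states that the components of $G[D]$ are factor-critical, that $G-(A\cup D)$ has a perfect matching, and that $A$ can be matched into distinct components of $G[D]$. Both sets can be computed in polynomial time.

\begin{algorithm}[htb]
\caption{Perfect matching in a periodic graph}\label{alg:matching}
\begin{algorithmic}[1]
\Require base graph $G$ with offsets in $\Z^d$
\Ensure whether $\tG$ has a perfect matching
\State Compute the sets $D$ and $A$ of $G$, ignoring the offsets.
\State Determine which components of $G[D]$, loops included, are balanced.
\State Form the bipartite graph $J$ that joins each component of $G[D]$ to its neighbors in $A$.
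\State \Return whether some matching of $J$ covers all balanced components.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg:matching} is correct. It runs in polynomial time, even if $d$ is part of the input and the offsets are given in binary.
\end{theorem}

\begin{proof}
Balance is tested by computing a potential along a spanning tree and checking the remaining edges. This gives the running time.

Suppose that $\tG$ has a perfect matching, and take $x\in Q(G)$. A balanced component $K$ of $G[D]$ is an odd piece. So the edges from $K$ to $A$ carry the total value $|V(K)|-2x(E(K))\geq1$. Each vertex of $A$ receives at most $1$. Hall's condition follows, and the algorithm accepts.

Conversely, suppose that it accepts. Then $J$ has a matching covering the balanced components, and it has one covering $A$. In a bipartite graph, if a subset of one side and a subset of the other can each be covered by a matching, then one matching covers both (Mendelsohn--Dulmage, see \cite{LovP86}). Realize such a matching by edges of $G$. Extend it over the matched components, which are factor-critical, and over $G-(A\cup D)$. The remaining components are unbalanced and have quasi-matchings by Lemma~\ref{lem:critical}. So $G$ has a quasi-matching, and Theorem~\ref{thm:periodic} applies.
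\end{proof}

\subsection{Graphs with Finitely Many Defects}

Let $B$ be a box. We say that a graph $H$ \emph{agrees with $\tG$ outside $B$} if it arises from $\tG$ by finitely many of the following operations: deleting a vertex with position in $B$, adding an isolated vertex with a position in $B$, and adding or deleting an edge whose endpoints both have positions in $B$. Let $B^+$ be the box obtained by extending $B$ by $2nL$ in all $2d$ directions.

\begin{theorem}\label{thm:defects}
Let $H$ agree with $\tG$ outside $B$. Then $H$ has a perfect matching if and only if $\tG$ has a perfect matching and some matching of $H$ covers all vertices with position in $B^+$.
\end{theorem}

Densities do not detect a single defect, so we use linear algebra instead. The \emph{Tutte matrix} of a locally finite graph has rows and columns indexed by the vertices. Each edge $f$, oriented from $p$ to $p'$, adds an indeterminate $t_f$ to the entry $(p,p')$ and $-t_f$ to the entry $(p',p)$. We use the following standard fact.

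\begin{lemma}\label{lem:tutte}
A finite vertex set $S$ is covered by a matching if and only if the corresponding rows of the Tutte matrix are linearly independent.
\end{lemma}

\begin{proof}
We may restrict to the finite subgraph induced by $S$ and its neighbors. A principal submatrix is nonsingular if and only if its vertex set induces a graph with a perfect matching \cite{Tut47}. This gives one direction. For the other, extend $S$ to a maximal independent set of rows. In a skew-symmetric matrix such a set indexes a nonsingular principal submatrix.
\end{proof}

Let $T$ and $T_H$ be the Tutte matrices of $\tG$ and $H$, with the same indeterminates on common edges. Let $\F$ be the field of rational functions over $\mathbb{Q}$ in all these indeterminates. All vectors below are finitely supported row vectors over $\F$.

\begin{lemma}\label{lem:support}
Suppose that $\tG$ has a perfect matching. If $uT$ is supported in $V\times B$, then $u$ is supported in $V\times B^+$.
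\end{lemma}

\begin{proof}
After permuting and reflecting coordinates, it suffices to bound the first coordinate from above. We call it the \emph{level}, and we assume that the top level of $B$ is $0$. Let $u\neq0$, let $a$ be the lexicographically largest position in its support, and let $s$ be the level of $a$. We assume $s\geq1$ and show $s\leq2nL$.

For $z\in\Z^d$, let $\sigma_z$ be the automorphism of $\F$ that maps $t_{(e,b)}$ to $t_{(e,b+z)}$ and fixes the indeterminates of the added edges. Define
\[
 (S_zu)(v,b)=\sigma_z\bigl(u(v,b-z)\bigr).
\]
By periodicity, $(S_zu)T=S_z(uT)$. For $z$ in
\[
 Z=\{1-s,\dots,0\}\times\{1,\dots,k\}^{d-1},
\]
let $u_z$ be obtained from $S_zu$ by setting all entries of level at most $0$ to zero. The largest position in the support of $u_z$ is $a+z$. These positions are distinct, so the $u_z$ are linearly independent. By Lemma~\ref{lem:tutte}, multiplication by $T$ is injective. So the $sk^{d-1}$ vectors $u_zT$ are independent as well.

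Adjacent vertices differ in level by at most $L$. Hence $u_zT$ vanishes at levels at most $-L$. At levels above $L$ it coincides with $S_z(uT)$, which vanishes at all positive levels. Therefore all vectors $u_zT$ are supported on the $2L$ levels $1-L,\dots,L$. In each of the other directions their supports lie in a common interval of $k+c$ points, where $c$ does not depend on $k$. It follows that
\[
 s\,k^{d-1}\leq 2nL\,(k+c)^{d-1},
\]
and $k\to\infty$ gives $s\leq2nL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defects}]
By compactness, a locally finite graph has a perfect matching if and only if each finite vertex set is covered by a matching.

Let $H$ have a perfect matching. Any finite vertex set of $\tG$ has a shift far from $B$, and that shift is covered by matching edges belonging to $\tG$. So $\tG$ has a perfect matching. The condition on $B^+$ is immediate.

Conversely, suppose that $\tG$ has a perfect matching and $H$ has none. By Lemma~\ref{lem:tutte} there is a vector $u\neq0$ with $uT_H=0$. Let $u'$ agree with $u$ on the vertices common to $H$ and $\tG$, and vanish on the deleted vertices. At a vertex with position outside $B$, the entries of $u'T$ and $uT_H$ coincide. So $u'T$ is supported in $V\times B$. By Lemma~\ref{lem:support}, and since the added vertices have positions in $B$, all positions in the support of $u$ lie in $B^+$. The corresponding rows of $T_H$ are dependent, so no matching of $H$ covers all vertices with position in $B^+$.
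\end{proof}

The condition on $B^+$ is a finite matching problem. So it is decidable whether $H$ has a perfect matching, in polynomial time for fixed $d$ if the offsets and the sides of $B$ are unary. This includes the extension of a finite partial matching, and domino tilings of regions in $\Z^d$ that are periodic outside a finite set.

\section{Examples}\label{sec:examples}

Three families show that the bounds above cannot be improved substantially. Throughout, $\varepsilon=(1,0,\dots,0)$.

\subsection{The size of the box}
Let $w\geq2$ be even, and let $G$ be a directed path with $w$ edges of offset $\varepsilon$. The components of $\tG$ are paths with $w+1$ vertices, so the matching network is unsolvable. Any proper subset of the edges of a component is consistent: label the ends alternately, starting from both endpoints and stopping at an omitted edge. A cube of side $w$ contains no complete component. Hence $w+1$ cannot be replaced by $w$ in Theorem~\ref{thm:box}.

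\subsection{The size of the period}
Let $j\geq1$, and let $G$ be a directed cycle with $2^j$ edges of offset $\varepsilon$ and one edge of offset zero. The components of $\tG$ are two-way infinite paths. The shift by an odd multiple of $2^j\varepsilon$ moves each of them along itself by an odd number of edges, so it preserves no perfect matching. A perfect matching can therefore be invariant under $q\Z^d$ only if $2^{j+1}$ divides $q$. This is the least power of two exceeding $nL=2^j+1$, as in Theorem~\ref{thm:periodic}. For bipartite graphs, in contrast, the period of the graph suffices \cite{MIT25}.

\subsection{The range of a defect}
Let $n$ be even, and let $G$ be a directed path $v_1,\dots,v_n$ with offsets $L\varepsilon$. Deleting $(v_1,0)$ from $\tG$ leaves one odd path. Some matching covers every remaining vertex except $(v_n,(n-1)L\varepsilon)$. So the margin $2nL$ in Theorem~\ref{thm:defects} cannot be reduced below $(n-1)L$.

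\section{Decidability for a fixed set of relations}\label{sec:dichotomy}

We now determine how far the decidability in Corollary~\ref{cor:decidable} extends. Let $\Gamma$ be a finite set of nonempty Boolean relations that contains the unary relations $\{0\}$ and $\{1\}$. We call $\Gamma$ a \emph{Schaefer set} if one of the operations
\[
 a\wedge b,\qquad a\vee b,\qquad \operatorname{majority}(a,b,c),\qquad a+b+c \bmod 2,
\]
applied entrywise, preserves all its relations.

\begin{theorem}\label{thm:dichotomy}
Let $d\geq2$. Solvability of $d$-dimensional periodic networks with relations in $\Gamma$ is decidable if $\Gamma$ is a Schaefer set or consists of $\Delta$-matroids. In all other cases it is co-RE-complete, and in particular undecidable.
\end{theorem}

For the hardness part we must copy values although each unknown may occur only twice. The idea goes back to Feder \cite{Fed01}. We give the construction in full, because it has to commute with shifts. A \emph{gadget} for a relation is an existentially quantified finite conjunction of relations from $\Gamma$ that defines it, in which each free variable occurs once and each bound variable at most twice. Projecting away a coordinate and fixing a coordinate to a constant preserve the existence of a gadget.

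\begin{lemma}\label{lem:fanout}
Suppose that $\Gamma$ is not a Schaefer set and contains a relation that is not a $\Delta$-matroid. Then there are gadgets for ternary relations $U$ and $D$, both containing $000$ and $111$, such that $U(x,y,z)$ implies $y,z\geq x$ and $D(x,y,z)$ implies $y,z\leq x$.
\end{lemma}

\begin{proof}
Let the exchange axiom fail for $a,b\in R$ and the coordinate $i$. Consider the tuples of $R$ that differ from $a$ at $i$, and otherwise only where $b$ does. Let $b'$ be one of them closest to $a$. It differs from $a$ in at least three coordinates. After fixing the coordinates at which $a$ and $b'$ agree, $b'$ is the only remaining tuple that differs from $a$ at $i$. Project onto $i$ and two further unfixed coordinates. This gives a ternary relation $F$ and a tuple $\alpha$ such that $\alpha,\bar\alpha\in F$, and $\bar\alpha$ is the only tuple of $F$ with first entry $\bar\alpha_1$.

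Next, let $R'$ have minimal arity among the relations that have a gadget and are not preserved by $\wedge$. Take $a,b\in R'$ with $a\wedge b\notin R'$. The arity is at least two. Also $b=\bar a$, since otherwise a coordinate could be fixed. Thus the zero tuple is not in $R'$. Projecting away any one coordinate gives a relation preserved by $\wedge$, which therefore contains the zero tuple. So $R'$ contains all unit vectors. Fixing all but two coordinates to $0$ gives a binary relation $N_0$ that contains $01$ and $10$ but not $00$. The same argument for $\vee$ gives a relation $N_1$ that contains $01$ and $10$ but not $11$.

To define $U(x,y,z)$, start with $F(x',y',z')$. If $\bar\alpha_1=1$, let $x'$ be the variable $x$, and otherwise add $N_1(x,x')$. If $\bar\alpha_2=1$, let $y'$ be the variable $y$, and otherwise add $N_0(y',y)$. Treat $z'$ like $y'$. Then $x=1$ forces $(x',y',z')=\bar\alpha$, which forces $y=z=1$. The tuples $\bar\alpha$ and $\alpha$ show that $111,000\in U$. Interchanging $0$ and $1$ gives $D$.
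\end{proof}

\begin{lemma}\label{lem:twice}
Under the assumptions of Lemma~\ref{lem:fanout}, every system \eqref{eq:system} over $\Gamma$, with any number of occurrences, can be transformed effectively into a periodic network over $\Gamma$ that is solvable if and only if the system is.
\end{lemma}

\begin{proof}
Replace each condition with relation $R\subseteq\{0,1\}^k$ by one condition
\[
 (y_1(z+s_1),\dots,y_k(z+s_k))\in R
\]
for every tuple $t\notin R$, each time with new unknowns $y_1,\dots,y_k$. Call $y_i$ an \emph{upper copy} of $x_{e_i}$ if $t_i=1$, and a \emph{lower copy} if $t_i=0$.

Let $y^1,\dots,y^p$ be all upper copies of an original unknown $x$. Put $u_0=x$ and add the conditions $U(u_{j-1}(z),y^j(z),u_j(z))$ for $j=1,\dots,p$, with new unknowns $u_1,\dots,u_p$. Add a second such chain with $D$ for the lower copies. Then expand $U$ and $D$ into their gadgets. Every unknown now occurs at most twice. We discard those that do not occur and apply Remark~\ref{rem:doubling}.

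A solution of the original system extends to the new one, with all copies and chain unknowns of $x$ equal to $x$. Conversely, in a solution of the new system, upper copies are at least $x$ and lower copies are at most $x$. Suppose that the original unknowns formed a tuple $t\notin R$ in some condition at some position. Then the copies belonging to $t$ would also form the tuple $t$ there, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For $\Delta$-matroids, decidability is Corollary~\ref{cor:decidable}. The Schaefer cases need no bound on occurrences and follow by standard arguments, cf.\ \cite{Che05,MIT25}. If $\wedge$ or $\vee$ preserves $\Gamma$, then the pointwise minimum or maximum of all shifts of a solution is a constant solution, so a finite search suffices. Relations preserved by majority are conjunctions of clauses with at most two literals \cite{Sch78}, and periodic $2$-satisfiability is decidable in every dimension \cite{MIT25}.

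In the fourth case the system has the form $Ax=b$. Here $b$ is a constant vector, and $A$ is a matrix over the ring $\F_2[\tau_1^{\pm1},\dots,\tau_d^{\pm1}]$ of shift operators. By compactness, it is unsolvable if and only if a finite sum of shifted equations reads $0=1$. This means that $uA=0$ and $u(1,\dots,1)\,b=1$ for some row vector $u$ over that ring. It suffices to test a set of generators of the module $\{u\mid uA=0\}$, and such a set can be computed with Gr\"obner bases \cite[Chapter~15]{Eis95}.

Now assume that $\Gamma$ falls under none of these cases. Unsolvability is recursively enumerable, since it is witnessed by a circuit. For hardness we reduce from the domino problem, which is co-RE-complete \cite{Ber66}. Writing the colors in binary turns a nonempty set of Wang tiles into a single condition
\[
 \bigl(\xi(z),\,\xi(z+\varepsilon_1),\,\eta(z),\,\eta(z+\varepsilon_2)\bigr)\in W,
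\]
where $\xi$ and $\eta$ are tuples of unknowns and $\varepsilon_1,\varepsilon_2$ are the first two unit vectors. It is solvable on $\Z^d$ if and only if the tiles cover the plane.

Since $\Gamma$ contains the constants and is not a Schaefer set, Schaefer's representation theorem \cite{Sch78} states that every Boolean relation is defined by an existentially quantified conjunction of relations from $\Gamma$. Such a definition of $W$ can be found by search. Introducing one unknown function for each quantified variable gives a system \eqref{eq:system} over $\Gamma$. Lemma~\ref{lem:twice} turns it into a periodic network.
\end{proof}

\section{Summary}

An unsolvable periodic network of $\Delta$-matroids has on average at least one conflict per lattice point (Proposition~\ref{prop:gap}). This gap reduces solvability to a single box (Theorem~\ref{thm:box}) and leads to the classification in Theorem~\ref{thm:dichotomy}. For perfect matchings in arbitrary periodic graphs we obtained optimal periodic solutions (Theorem~\ref{thm:periodic}), a polynomial-time test on the base graph (Algorithm~\ref{alg:matching}), and a bound on the range of finitely many defects (Theorem~\ref{thm:defects}).

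The box test uses only the exchange axiom, and it does not produce a periodic solution. Our results on periods and defects rely on the matching polytope and on the Tutte matrix. It remains open whether every solvable periodic network of $\Delta$-matroids has a periodic solution, and whether such networks stay decidable after finitely many changes.

\end{document}
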